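\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\cX}{\mathcal X}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cU}{\mathcal U}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cO}{\mathcal O}
\newcommand{\tX}{\widetilde X}
\newcommand{\Sd}{\mathfrak S_d}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Mon}{Mon}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\mult}{mult}

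\title{On the Monodromy of the Iterates of the Voisin Maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The variety of lines of a cubic fourfold carries a rational self-map of degree $16$, discovered by Voisin, whose monodromy group is known to be $\mathfrak S_{16}$ for a general cubic. We determine the monodromy of its iterates. For all cubics in one dense Zariski open set and for every $k$, the $k$-th iterate has as monodromy group the full $k$-fold wreath product. The same holds for the Voisin maps on the Calabi--Yau varieties of $r$-planes, for every $r\geq 2$. We deduce that a dominant rational self-map commuting with an iterate of a Voisin map is an iterate, up to an automorphism.
\end{abstract}

\section{Introduction}

\subsection{Voisin maps}
We work over $\C$. Fix $r\geq1$ and a vector space $V$ of dimension $\binom{r+3}{2}$. For a cubic form $f\in B:=\Sym^3V^*$, let
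\[
X=X_f=\{P\in \mathrm{Gr}(r+1,V): f|_P=0\}.
\]
When $f$ is general, $X$ is smooth and connected \cite{DM} and has trivial canonical bundle \cite{V}. It is a hyper-K\"ahler fourfold if $r=1$ \cite{BD}, and a strict Calabi--Yau manifold if $r\geq2$ \cite[Chapter 4]{Bai}.

A general $P\in X$ is a hyperplane $\{l=0\}$ in a unique subspace $H\subset V$ on which $f$ takes the form $l^2l'$. The \emph{Voisin map} $\Psi:X\dashrightarrow X$ of \cite{V} sends $P$ to $\{l'=0\}\subset H$. Its degree is
\[
d=4^{r+1},
\]
by \cite{V} for $r=1$ and by \cite[Chapter 4]{Bai} in general. For $r=1$, the iterates of $\Psi$ are the main tool in the proofs of potential density of rational points on $X$ \cite{AV,ABR,Xu}.

\subsection{Monodromy of the iterates}
The iterated preimages of a general point of $X$, up to the $k$-th one, form a rooted $d$-ary tree of height $k$. The monodromy group $\Mon(\Psi^k)$ is therefore a subgroup of the automorphism group
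\[
[\Sd]^k=\Sd\wr\dots\wr\Sd
\]
of this tree. The following case is known.

\begin{theorem}[Giovenzana--Giovenzana {\cite[Theorem 4.4]{GG}}]
For a general cubic fourfold, $\Mon(\Psi)=\mathfrak S_{16}$.
\end{theorem}

The iterates for cubic fourfolds are the subject of \cite[Problem 11]{Problems}. We consider the question for all $r$.

\begin{question}\label{Q}
Is $\Mon(\Psi^k)=[\Sd]^k$ for every $k$?
\end{question}

For $r=0$ the construction gives multiplication by $-2$ on an elliptic curve, and the answer is negative, since the group is $(\mathbb Z/2^k)^2$. Our main result says that this is the only exception.

\begin{thmA}
Let $r\geq1$. There is a dense Zariski open set $B^\circ\subset B$ such that $\Mon(\Psi^k)=[\Sd]^k$ for every $f\in B^\circ$ and every $k\geq1$.
\end{thmA}

The set $B^\circ$ does not depend on $k$. In particular, the theorem applies to all cubics over $\overline{\mathbb Q}$ outside a proper closed subset. We derive it from a description of the forward orbit of the branch divisor.

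\begin{thmB}
Let $f\in B^\circ$. The branch divisor $D_1$ of $\Psi$ is irreducible, and its successive strict images $D_{j+1}=\Psi(D_j)$ are all defined. The $D_j$ are pairwise distinct ample uniruled prime divisors, and each map $\Psi:D_j\dashrightarrow D_{j+1}$ is birational.
\end{thmB}

We do not determine all the rational self-maps of $X$, but Theorem A determines those that commute with an iterate of $\Psi$.

\begin{thmC}
Let $f\in B^\circ$ and let $\varphi:X\dashrightarrow X$ be a dominant rational map commuting with $\Psi^k$ for some $k\geq1$. Then $\varphi=\beta\circ\Psi^i$, where $i\geq0$ and $\beta$ is an automorphism preserving the Pl\"ucker class. For a general cubic fourfold, $\varphi=\Psi^i$.
\end{thmC}

The passage from Theorem B to Theorem A follows the method of Odoni \cite{O} for maps of the line; see also \cite{JKMT}. For $k=1$ we use the method of Harris \cite{H}. The difficulty lies in Theorem B, which has to exclude infinitely many possible coincidences. We study points of $D_1$ that are fixed by $\Psi$, and hence lie on every $D_j$. At such a point $d\Psi$ has only the eigenvalues $1$ and $-2$, as was found in \cite{ABR} for $r=1$ and in \cite[Chapter 4]{Bai} for all $r$. One transversality computation then controls all the iterates, and shows that $D_j\dashrightarrow D_{j+1}$ has degree $1$ or $d$. A multiplicity estimate excludes degree $d$.

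\subsection{Notations and organization}
\begin{itemize}
\item $\cU$ and $\cQ$ are the tautological subbundle and quotient bundle, and $h=c_1(\cU^*)$.
\item $m=\binom{r+2}{2}$. Thus $\Sym^2\cU$ has rank $m$ and $\cQ$ has rank $m+1$.
\item $N\geq4$ is the dimension of $X$ for general $f$.
\item $\equiv$ is equality in rational cohomology.
\item ``General'' means ``in a dense Zariski open set''.
\end{itemize}
Section~\ref{SGraph} describes a resolution of $\Psi$. Section~\ref{SFixed} studies the fixed points on the branch divisor. Theorem B is proved in Section~\ref{SOrbit}, and Theorems A and C in Section~\ref{SMon}.

\section{A resolution of the Voisin map}\label{SGraph}

\subsection{The exceptional divisors}
Let $\cX=\{(f,P):f|_P=0\}$. Let $\widetilde\cX$ be the variety of quadruples $z=(f,P,H,P')$ where $\dim H=r+2$, the subspaces $P=\{l=0\}$ and $P'=\{l'=0\}$ are hyperplanes of $H$, and $f|_H\in\C\, l^2l'$. Both varieties are vector bundles over smooth connected projective varieties. We have projective morphisms
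\[
\tau,\pi:\widetilde\cX\to\cX,\qquad \tau(z)=(f,P),\quad\pi(z)=(f,P').
\]
For $(f,P)\in\cX$, consider
\[
\gamma_P:V/P\to\Sym^2P^*,\qquad v\mapsto\partial_vf|_P .
\]
At $z\in\widetilde\cX$ it induces a map $\gamma_z:V/H\to\Sym^2P^*$ between spaces of dimension $m$. We call its corank the \emph{corank of $z$}. Define divisors
\[
\cE=\{\det\gamma_z=0\},\qquad\cE'=\{f|_H=0\}.
\]
For fixed $(P,H,P')$, the map $f\mapsto\gamma_z$ is linear and surjective. Hence $\cE$ is a prime divisor, it is smooth at the points of corank one, and its other points have codimension $3$ in $\cE$.

Let $\cX^\circ\subset\cX$ be the open set where $\gamma_P$ is surjective and its kernel $H/P$ satisfies $f|_H\neq0$. Then $\tau$ identifies $\widetilde\cX\setminus(\cE\cup\cE')$ with $\cX^\circ$, and $\Psi=\pi\circ\tau^{-1}$ is a morphism on $\cX^\circ$. Note that $\pi(\cE')$ does not meet $\cX^\circ$.

\begin{lemma}\label{LKer}
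For $z\notin\cE'$ we have $\ker d\pi_z\cong\ker\gamma_z$. In particular, $\pi$ is \'etale outside $\cE\cup\cE'$, and $\Psi$ is \'etale on $\cX^\circ$.
\end{lemma}

\begin{proof}
Write $f|_H=l^2l'$. A first order deformation of $H$ containing $P'$ is the image of $x\mapsto x+\eps l'(x)v$, with $v$ in a complement of $H$. On it, $f$ equals $l'(l^2+\eps\,\partial_vf|_H)$. This has the form $l'(l+\eps\dot l)^2$ if and only if $\partial_vf|_P=0$, and then $\dot l$ is determined by $v$.
\end{proof}

We write $X^\circ,\tX,E,E'$ for the fibers over $f\in B$, and $S\subset X$ for the locus where $\gamma_P$ is not surjective. Thus $E=\tau^{-1}(S)$ as sets.

\begin{lemma}\label{LGeom}
Let $f$ be general.
\begin{itemize}
\item[(i)] $\tX$ is smooth and irreducible, $\tau$ is birational, and $\tau(E')=\pi(E')$ has codimension at least $3$.
\item[(ii)] $E$ is normal and irreducible, and is smooth at the points of corank one. The variety $S$ has codimension $2$, and $\tau$ is the blow-up of $S$ near its generic point.
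\item[(iii)] $S$ is not uniruled.
\end{itemize}
\end{lemma}

\begin{proof}
(i) The variety $\tX$ is smooth by generic smoothness, and $X^\circ$ is dense in it. The nonempty fibers of $\tau|_{E'}$ have dimension at least $r+1$.

(ii) By generic smoothness, the hypersurface $E$ is smooth at the points of corank one, hence normal. The fibers of $\tau$ over $S$ have positive dimension, so $S$ has codimension at least $2$. We thus have the Hilbert--Burch resolution
\[
0\to(\Sym^2\cU)(-r-1)\to\cQ^*(-r-1)\to\mathcal I_S\to0.
\]
Griffiths' vanishing theorem \cite[\S7.3]{L} states that $H^i(K_X\otimes\Sym^kG\otimes\det G\otimes L)=0$ for $i>0$, when $G$ is globally generated and $L$ is ample. Take $G=\cU^*$ or $G=\cQ$, and $L=\cO(r)$. By Serre duality, the two bundles in the resolution have no cohomology in degrees less than $N$. Hence $H^0(\mathcal I_S)=H^1(\mathcal I_S)=0$, and $S$ is nonempty, connected and of codimension $2$.

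As $\tau$ has connected fibers, $E$ is connected, and therefore irreducible. Localized at the generic point of $S$, the map $\tau$ is a proper birational morphism of regular two-dimensional schemes with a single exceptional curve. It is thus the blow-up of the closed point.

(iii) In the bundle $\PP(\Sym^2\cU)$ of lines over $X$, with hyperplane class $\xi$, consider the locus $\widehat S$ of pairs $(P,\theta)$ such that $\theta$ annihilates the image of $\gamma_P$. For fixed $(P,\theta)$ these are $m+1$ independent linear conditions on $f$. So $\widehat S$ is the smooth zero locus of a regular section of $\cQ^*\otimes\cO(\xi)$. Its canonical class is
\[
-m\xi+(r+2)h+(m+1)\xi-h=\xi+(r+1)h,
\]
which is ample. A general point of $E$ has corank one, so a component of $\widehat S$ is birational to $S$.
\end{proof}

\subsection{The fibers of $\pi$}\label{SFibers}
Let $(f,U)\in\cX^\circ$. As $\gamma_U$ is surjective, we can write $V=U\oplus\Sym^2U^*\oplus\C$, with coordinates $(x,y,t)$, in such a way that
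\begin{equation}\label{EqNormal}
f=y(x)+2Q(y,t)(x)+C(y,t).
\end{equation}
Here $Q$ is a quadratic form with values in $U^*$, and $C$ is a cubic form. On the span $H$ of $U$ and $(0,y,t)$ we have
\[
f(x,sy,st)=s\bigl(y(x)+2sQ(y,t)(x)+s^2C(y,t)\bigr).
\]
A point of $\pi^{-1}(U)$ is given by writing the bracket as a nonzero multiple of a square $(a(x)+ws)^2$, with $a\in U^*$ and $w\in\C$. We rescale $(y,t)$ to make this multiple equal to $1$. This identifies $\pi^{-1}(U)$, as a scheme, with
\begin{equation}\label{EqFiber}
\Sigma(Q,C)=\{Q(a^2,t)=wa,\ \ C(a^2,t)=w^2\}\subset\PP(1^{r+1},2,3),
\end{equation}
where $a,t,w$ have weights $1,2,3$. On this scheme $H/P\cong\cO(1)$, and $P\cap U=\{a=0\}$.

Let $\cF\subset\cX^\circ$ be the fixed locus of $\Psi$. The pair $(f,U)$ lies in $\cF$ if and only if
\begin{equation}\label{EqFixed}
Q(0,1)=0,\qquad C(0,1)\neq0 .
\end{equation}
In this case the only point of \eqref{EqFiber} with $a=0$ is the simple point $\tau^{-1}(U)$. Otherwise there is no point with $a=0$.

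\subsection{Some numerical data}

\begin{proposition}\label{PNum}
Let $f$ be general, and put $\rho=\frac{6r+1}{4}$ and $n_1=\frac{3r(2r+3)}{4}\,d$. Then
\[
\pi^*h\equiv(3r+4)\tau^*h-3E-E',\qquad\pi_*\tau^*h\equiv\rho d\,h,\qquad\pi_*E\equiv n_1h.
\]
\end{proposition}

\begin{proof}
Put $\zeta=c_1(H/P)$ and $\zeta'=c_1(H/P')$ on $\tX$. Then $c_1(H)\equiv\zeta-\tau^*h\equiv\zeta'-\pi^*h$. The equations of $E$ and $E'$ give $E\equiv(r+1)\tau^*h+\zeta$ and $E'\equiv-2\zeta-\zeta'$. Therefore
\begin{equation}\label{EqZeta}
\tau^*h\equiv\pi^*h+3\zeta+E',
\end{equation}
and the first formula follows.

The complement of $X^\circ$ has codimension $2$, so we may compute $\pi_*\zeta$ over $X^\circ$. There the line bundle $\mathcal K=\ker(\cQ\to\Sym^2\cU^*)$ has class $-(r+1)h$. We pull back to the tower of affine bundles parametrizing the splittings $V=\cU\oplus\cQ$ and $\cQ=\Sym^2\cU^*\oplus\mathcal K$. This does not change the cohomology.

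Now \eqref{EqFiber} presents $\tX$ as a complete intersection in the weighted projective bundle of $\cU^*\oplus\mathcal K\oplus\cO$, with weights $1,2,3$. It is the zero locus of a section of $(\cU^*\otimes\cO(4\zeta))\oplus\cO(6\zeta)$. Let $\alpha_0,\dots,\alpha_r$ be the Chern roots of $\cU^*$. By the weighted projective bundle formula, $\pi_*\zeta^i$ is the coefficient of $\zeta^{-1}$ in the expansion, in decreasing powers of $\zeta$, of
\[
\zeta^i\,\frac{6\zeta\prod_\nu(4\zeta+\alpha_\nu)}{3\zeta\,(2\zeta-(r+1)h)\prod_\nu(\zeta+\alpha_\nu)}
=d\,\zeta^{i-1}\Bigl(1+\Bigl(\frac14+\frac{r+1}2-1\Bigr)\frac h\zeta+\cdots\Bigr).
\]
For $i=0$ we recover $\deg\pi=d$. For $i=1$ we get $\pi_*\zeta\equiv\frac{2r-1}4dh$. Since $\pi_*E'=0$, pushing forward \eqref{EqZeta} gives the second formula. Pushing forward the first formula then gives the third.
\end{proof}

\begin{remark}
The coefficient $3r+4$ appears in \cite[Chapter 4]{Bai}. For $r=1$, the numbers $3r+4=7$ and $\rho d=28$ were computed by Amerik \cite{A}.
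\end{remark}

\section{Fixed points on the branch divisor}\label{SFixed}

\subsection{Transverse points}
The next lemma is the form in which we use the eigenvalue computation of \cite{ABR,Bai}.

\begin{lemma}\label{LEigen}
Let $(f,U)\in\cF$, and let $H_0/U=\ker\gamma_U$. On $T_UX$, the image of $d\Psi-1$ is $\Hom(U,H_0/U)$, and $d\Psi$ acts on this image by $-2$. Consequently
\[
d\Psi^j=1+\tfrac{1-(-2)^j}{3}\,(d\Psi-1)\qquad\text{for all }j\geq1.
\]
\end{lemma}

\begin{proof}
A first order deformation of $U$ and its image under $\Psi$ are hyperplanes in the same deformation of $H_0$. Their difference thus lies in $\Hom(U,H_0/U)$. Write $f|_{H_0}=t^3$. For $\lambda\in U^*$ we have $t^3=(t-\eps\lambda)^2(t+2\eps\lambda)$ modulo $\eps^2$. This shows that $\Hom(U,H_0/U)\subset T_UX$ and that $d\Psi=-2$ on it.
\end{proof}

Let $z\in\cE\setminus\cE'$ have corank one. Near $z$, the fiber of $\tau$ through $z$ is a smooth curve contained in $E$, along which $H$ moves in a pencil. Let $\psi_z\in T_{\pi(z)}X$ be the image under $d\pi$ of a nonzero tangent vector to this curve.

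\begin{definition}
A point $z\in\cE$ is \emph{transverse} if it has corank one, $\pi(z)\in\cF$, and $d\Psi(\psi_z)$ is not in the image of $d\pi_z:T_z\widetilde\cX\to T_{\pi(z)}\cX$.
\end{definition}

This is an open condition on $\cE\cap\pi^{-1}(\cF)$. Since $\psi_z\in\operatorname{Im}d\pi_z$, Lemma~\ref{LEigen} shows that a transverse point satisfies
\begin{equation}\label{EqTrans}
d\Psi^j(\psi_z)\notin\operatorname{Im}d\pi_z\qquad\text{for all }j\geq1 .
\end{equation}
The rest of this section proves the following statement, in which no iterate appears.

\begin{proposition}\label{PAnchor}
Let $f$ be general. Then $\Mon(\Psi)=\Sd$, and there is a transverse point $z\in E$ with the following properties.
\begin{itemize}
\item[(a)] The fiber $\pi^{-1}(\pi(z))$ consists of a double point at $z$, the simple point $\tau^{-1}(\pi(z))$, and $d-3$ other simple points.
\item[(b)] For each of these $d-3$ points $z'$, there is an irreducible variety $J\subset E\times_X\tX$, lying over the fixed locus of $\Psi$ in $X^\circ$, which contains $(z,z')$ and a point $(c,c)$ with $c$ transverse.
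\end{itemize}
Here the fiber product is taken with respect to $\pi$ on both sides.
\end{proposition}

\subsection{An example with a triple point}
Let $M=\{a\neq0\}\subset\PP(1^{r+1},2,3)$. It is a smooth variety of dimension $r+2$. We call a finite subscheme of $M$ \emph{horizontal} if the projection $a:M\to\PP(U^*)$ embeds it. On a fiber of $\pi$ this projection is $P\mapsto P\cap U$, so the notion does not depend on coordinates.

\begin{lemma}\label{LExample}
The set of transverse points at which the fiber of $\pi$ is a horizontal scheme isomorphic to $\operatorname{Spec}\C[b]/(b^3)$ dominates $B$.
\end{lemma}

\begin{proof}
Take coordinates $x_0,\dots,x_r$ on $U$, and consider the cubic
\begin{equation}\label{EqExample}
f=\sum_{i\leq j}y_{ij}x_ix_j+x_1y_{01}y_{11}+y_{00}\sum_{i\geq2}x_iy_{0i}+y_{00}^2t+(y_{00}+y_{11})t^2+t^3 .
\end{equation}
It has the form \eqref{EqNormal} and satisfies \eqref{EqFixed}. As $\gamma_U$ is surjective, so is $\Hom(U,V/U)\to\Sym^3U^*$. Hence $X_f$ is smooth of dimension $N$ at $U$. We need no global smoothness.

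\medskip\noindent\textbf{The triple point.}
In the chart $a=x_0+\sum_{i\geq1}a_ix_i$ we have $y_{00}=1$, $y_{0i}=2a_i$ and $y_{11}=a_1^2$. The equations \eqref{EqFiber} become
\begin{equation}\label{EqLocal}
0=w,\qquad a_1^3=wa_1,\qquad a_i=wa_i\ \ (i\geq2),\qquad t\bigl(1+(1+a_1^2)t+t^2\bigr)=w^2 .
\end{equation}
The origin $c$ is thus a horizontal triple point with local ring $\C[a_1]/(a_1^3)$. It has corank one by Lemma~\ref{LKer}. By the Weierstrass preparation theorem, the germ of $\widetilde\cX$ at $c$ is
\[
\{b^3+u_1b+u_0=0\}\subset\cX\times\C,
\]
where $u_0,u_1$ are holomorphic functions vanishing at $(f,U)$ and $b$ restricts to $a_1$ on the central fiber. In particular $\operatorname{Im}d\pi_c\subset\ker du_0$.

\medskip\noindent\textbf{The differential of $\Psi$.}
Write $\partial_{ij}=\partial/\partial y_{ij}$. The following vector fields define elements of $T_UX_f$:
\[
\psi_1=x_0\partial_{01}-x_1\partial_{00},\qquad\psi_2=x_0\partial_{11}-x_1\partial_{01},\qquad\nu_0=x_0\partial_t,\qquad\nu_1=x_1\partial_t .
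\]
On $H_0=\{y=0\}$ we have
\[
f+\eps\psi_1f=t^2(t-\eps x_1),\qquad f+\eps\psi_2f=t^2(t+\eps x_0).
\]
Hence $d\Psi(\psi_1)=\psi_1+\nu_1$ and $d\Psi(\psi_2)=\psi_2-\nu_0$. Since $d\Psi(\nu_i)=-2\nu_i$, the vectors $3\psi_1+\nu_1$ and $3\psi_2-\nu_0$ are fixed by $d\Psi$.

At $c$, the space $H$ has coordinates $x_0,\dots,x_r,y_{00}$, with $f|_H=x_0^2y_{00}$ and $P=\{x_0=0\}$. Move $H$ by setting $y_{01}=\eps x_0$. The restriction of $f$ becomes $x_0^2(y_{00}+\eps x_1)$. This is the fiber of $\tau$ through $c$, and we read off $\psi_c=\psi_1$. In particular $du_0(\psi_1)=0$.

\medskip\noindent\textbf{The differentials of $u_0$ and $u_1$.}
Moving $U$ along $\psi$ has the same effect on the fiber as replacing $f$ by $f+\eps\psi f$. We have
\[
\nu_if=x_i\bigl(y_{00}^2+2(y_{00}+y_{11})t+3t^2\bigr),\qquad
\psi_2f=y_{01}x_0x_1-y_{11}x_1^2+x_0t^2 .
\]
In the three cases, the first equation of \eqref{EqLocal} deforms to one saying that $w$ is a multiple of $\eps$. The last one then gives $t=0$, and also $a_i=0$ for $i\geq2$. For $\psi_2$, the values of $y_{01}$ and $y_{11}$ are multiplied by $1-\eps$ and $1+\eps$, which does not change their product. The remaining equation is
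\[
a_1^3-\tfrac\eps2a_1=0\ \text{ for }\nu_0,\qquad a_1^3+\tfrac\eps2=0\ \text{ for }\nu_1,\qquad a_1^3=0\ \text{ for }\psi_2 .
\]
It follows that $du_0(d\Psi(\psi_c))=du_0(\nu_1)=\frac12$, so $c$ is transverse. It also follows that $(du_0,du_1)$ takes the values $(\frac12,*)$ and $(0,\frac12)$ on the two fixed vectors found above. So $du_0$ and $du_1$ are independent on $\ker(d\Psi-1)$, which has codimension $r+1$ in $T_UX_f$.

\medskip\noindent\textbf{Conclusion.}
The set $\cF$ is locally defined by $r+1$ equations, which express that two hyperplanes of $H$ coincide. So the germ of $\cF\cap\{u_0=u_1=0\}$ at $(f,U)$ has dimension at least $\dim B+N-r-3$. Its fiber over $f$ has dimension at most $N-r-3$, by the last computation. Hence it dominates $B$. Over each of its points, $b=0$ is a triple point of the fiber of $\pi$, which is horizontal and transverse by openness.
\end{proof}

\subsection{Proof of Proposition~\ref{PAnchor}}
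Let $A$ be the vector space of pairs $(Q,C)$, and let $A_0\subset A$ be the subspace where $Q(0,1)=0$.

\begin{lemma}\label{LInterp}
Let $\eta\subset M$ have length $\ell\leq3$. Assume that $\eta$ is horizontal, or that $\eta=\eta_0\sqcup\{z'\}$, where $\eta_0$ is horizontal and supported at one point whose coordinates $(a:t)$ differ from those of $z'$. Then the inclusion $\eta\subset\Sigma(Q,C)$ imposes $(r+2)\ell$ independent affine linear conditions on $A_0$, and hence on $A$.
\end{lemma}

\begin{proof}
On $A_0$, the components of $Q(a^2,t)$ run independently over all forms $g_4(a)+tg_2(a)$ with $\deg g_i=i$. The form $C(a^2,t)$ runs over all forms of weighted degree $6$ in $(a,t)$. It is enough to show that the forms $g_4+tg_2$ surject onto $H^0(\cO_\eta(4))$, since we can then multiply by a quadric in $a$ that does not vanish on $\eta$.

If $\eta$ is horizontal, the quartics $g_4$ suffice. Otherwise $z'$ and $\eta_0$ lie over the same point of $\PP(U^*)$. Choose $g_2$ not vanishing there, and then $g_4$ such that $g_4+tg_2$ vanishes on $\eta_0$. This form does not vanish at $z'$.
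\end{proof}

\begin{proof}[Proof of Proposition~\ref{PAnchor}]
Let $T$ be the variety of triples $(Q,C,\eta_0)$, where $(Q,C)$ satisfies \eqref{EqFixed} and $\eta_0\subset\Sigma(Q,C)$ is a horizontal scheme of length $2$ supported at one point $z$. Let $I$ be the scheme of such triples together with a point $z'\neq z$ of $\Sigma(Q,C)\cap M$. On $\Sigma(Q,C)\cap M$, the coordinate $w$ is determined by $(a,t)$. So Lemma~\ref{LInterp} applies, and $T$ and $I$ are open subsets of affine bundles over smooth irreducible varieties. They have the same dimension.

By generic smoothness, the general fiber of $I\to T$ is finite and reduced. Adding $x_1y_{01}^2$ to \eqref{EqExample} replaces $a_1^3$ by $a_1^3+2a_1^2$ in \eqref{EqLocal}, and gives a point of $T$ where $z$ has multiplicity exactly $2$. The cubic \eqref{EqExample} itself gives a point of $T$ where $z$ is transverse. Hence at a general point of $T$, the point $z$ is transverse and satisfies (a).

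Let $\mathcal J\subset\cE\times_\cX\widetilde\cX$ be the closure of the image of $GL(V)\times I$. It is irreducible, and its points over $\cX^\circ$ lie over $\cF$. Let $c$ be a triple point as in Lemma~\ref{LExample}. It is a flat limit of schemes $\eta_0\sqcup\{z'\}$, with $z'$ tending to $c$ along a smooth curve germ in $M$. By Lemma~\ref{LInterp}, the pairs $(Q,C)\in A_0$ for which $\Sigma(Q,C)$ contains these schemes form an affine bundle over the whole germ. Therefore $(c,c)\in\mathcal J$.

By Lemma~\ref{LExample}, the constructible set $\{(c,c)\in\mathcal J:c\text{ transverse}\}$ thus dominates $B$. The components of the geometric generic fiber of $\mathcal J\to B$ are conjugate under the Galois group of $\C(B)$, so this set meets all of them. It then meets every component of $\mathcal J_f$ for general $f$.

It follows also that $GL(V)\times T$ dominates $B$. So for general $f$ there is a transverse $z\in E$ satisfying (a). For (b), take a component of $\mathcal J_f$ through $(z,z')$, and let $J$ be its part lying over $X^\circ$.

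Finally, Lemma~\ref{LInterp} shows that the pairs $(Q,C)\in A$ together with two distinct points of $\Sigma(Q,C)\cap M$ form an irreducible variety. So the monodromy group of $\pi:\widetilde\cX\to\cX$ is $2$-transitive. For general $f$, the group $\Mon(\Psi)$ is a normal subgroup of it, and contains a transposition by (a). It therefore contains all transpositions.
\end{proof}

\section{The orbit of the branch divisor}\label{SOrbit}
We need one more general position statement, for cubic fourfolds only.

\begin{lemma}\label{LSecond}
If $r=1$ and $f$ is general, then $S\not\subset\pi(E)$.
\end{lemma}

\begin{proof}
A general point $(f,U)$ of the irreducible variety $\tau(\cE)$ can be written as
\[
f=y_0x_0^2+y_1x_1^2+2Q_0x_0+2Q_1x_1+C,
\]
with $Q_0,Q_1,C$ general forms in $y_0,\dots,y_3$. As in Section~\ref{SFibers}, the points of $\pi^{-1}(U)$ with $y_0\neq0$ are given by $y_1=Q_1=Q_0^2-y_0C=0$. There are $8$ of them, and likewise $8$ others with $y_1\neq0$. Since $\deg\pi=16$, these isolated points are simple and exhaust the fiber. Hence $U\notin\pi(E)$.
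\end{proof}

Let $B^\circ$ be a dense open set on which Lemmas~\ref{LGeom} and~\ref{LSecond} and Propositions~\ref{PNum} and~\ref{PAnchor} hold. From now on we fix $f\in B^\circ$ and a point $z$ as in Proposition~\ref{PAnchor}.

Over a neighborhood of $\pi(z)$, the map $\pi$ is the disjoint union of $d-2$ trivial sheets and a double cover ramified along $E$. So $\pi$ maps $E$ birationally onto a prime divisor $D_1\equiv n_1h$. This is the branch divisor of $\Psi$, and the local monodromy around it is a transposition. As $\pi(z)\in X^\circ$ is fixed, every $\Psi^j$ is defined and \'etale near $\pi(z)$. The closure $D_{j+1}$ of the image of
\[
g_j=\Psi^j\circ\pi|_E
\]
is therefore a uniruled prime divisor meeting $X^\circ$. Let $\widetilde D_j\subset\tX$ be the strict transform of $D_j$ under $\tau$.

\subsection{A dichotomy}

\begin{proposition}\label{PDich}
Let $j\geq1$. Then $\pi$ is \'etale over the generic point of $D_{j+1}$, and one of the following holds.
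\begin{itemize}
\item[(a)] Exactly two prime divisors of $\tX$ dominate $D_{j+1}$ under $\pi$. One is $\widetilde D_j$ and has degree $1$. The other has degree $d-1$.
\item[(b)] $\widetilde D_j$ is the only prime divisor dominating $D_{j+1}$ under $\pi$.
\end{itemize}
\end{proposition}

\begin{proof}
Let $E^\circ\subset E$ be the open set of points $e$ such that $\pi(e),\dots,\Psi^{j-1}\pi(e)$ lie in $X^\circ$. Consider the fiber product
\[
W=\{(e,e')\in E^\circ\times\tX:g_j(e)=\pi(e')\}.
\]
It is proper over $E^\circ$, and finite and flat of degree $d$ over a neighborhood of $z$. Its components dominating $E^\circ$ are thus those that meet the fiber over $z$. One of them is the section $e\mapsto(e,\tau^{-1}g_{j-1}(e))$.

The scheme $W$ is smooth at $(z,e')$ whenever $e'$ is a simple point of the fiber of $\pi$. It is also smooth at $(c,c)$ for every transverse point $c$. Indeed, $E$ is smooth at $c$, the image of $d\pi_c$ in $T_{\pi(c)}X$ is a hyperplane, and by \eqref{EqTrans} this hyperplane does not contain the image of $dg_j$. Each of these points thus lies on a unique component of $W$. Let $W_1$ be the component through $(z,z)$. It is not the section.

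Let $z'$, $J$ and $c$ be as in Proposition~\ref{PAnchor}(b). Since $J$ lies over fixed points of $\Psi$, the two irreducible sets
\[
J\qquad\text{and}\qquad\{(e,e):e\in\mathrm{pr}_1(J)\}
\]
are contained in $W$. The second contains $(z,z)$ and $(c,c)$, so $(c,c)\in W_1$. The first contains $(c,c)$ and $(z,z')$, so $(z,z')\in W_1$.

Hence the section and $W_1$ are the only components dominating $E^\circ$, and both are generically reduced. The generic fiber of $W\to E^\circ$ consists of two reduced points, of degrees $1$ and $d-1$. It is obtained by a field extension from the fiber of $\pi$ over the generic point of $D_{j+1}$, and the section maps to $\widetilde D_j$. The proposition follows.
\end{proof}

\subsection{A bound for multiplicities}

\begin{lemma}\label{LMult}
Let $Z\subset X$ be an irreducible subvariety of codimension $2$ that is not uniruled. Then $\mult_ZD_j\leq d^j$ for all $j\geq1$.
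\end{lemma}

\begin{proof}
A divisor contracted by $\pi$ is contained in $E'$, and $\pi(E')$ has codimension at least $3$. So $\pi$ is finite over the generic point of $Z$. Let $Z_1,Z_2,\dots$ be the components of $\pi^{-1}(Z)$ dominating $Z$. They are not uniruled and are not contained in $E'$. We claim that every effective divisor $\Delta$ on $\tX$ satisfies
\begin{equation}\label{EqMult}
\mult_Z\pi_*\Delta\leq d\,\max_i\mult_{Z_i}\Delta .
\end{equation}
Cut by a smooth surface germ transverse to $Z$ at a general point. Its preimage is a union of smooth surface germs transverse to the $Z_i$, whose local degrees add up to $d$. On a germ of local degree $\delta$, the pull-back of the maximal ideal has colength $\delta$, so it contains the $\delta$-th power of the maximal ideal. Push-forward therefore multiplies the multiplicity of a curve branch by at most $\delta$. This proves \eqref{EqMult}.

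As $E$ is normal, $\mult_{Z_i}E\leq1$, and \eqref{EqMult} gives the case $j=1$. Assume the lemma for $j$ and all $Z$. Since $D_{j+1}\leq\pi_*\widetilde D_j$, it is enough to show that $\mult_{Z_i}\widetilde D_j\leq d^j$.

If $Z_i\not\subset E$, then $\tau$ is an isomorphism at the generic point of $Z_i$, and the induction hypothesis applies to $\tau(Z_i)$. Suppose that $Z_i\subset E$. The points of corank one of $E\setminus E'$ form an open subset of a $\PP^1$-bundle over an open subset of $S$, and $Z_i$ meets this set. As $Z_i$ is a divisor in $E$ and is not uniruled, it dominates $S$. Lemma~\ref{LGeom}(ii) and (iii) now give $\mult_{Z_i}\widetilde D_j\leq\mult_SD_j\leq d^j$.
\end{proof}

\subsection{Proof of Theorem B}
We first show that case (a) of Proposition~\ref{PDich} holds for every $j$. Suppose not, and let $j$ be the first index for which (b) holds. Put $\mu_i=\mult_SD_i$. By Lemma~\ref{LMult}, $\mu_i\leq d^i$.

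Modulo divisors supported on $E'$, we have $\tau^*D_i=\widetilde D_i+\mu_iE$. For $i<j$ this gives $\pi_*\tau^*D_i=D_{i+1}+\mu_iD_1$. By Proposition~\ref{PNum} and induction, $D_i\equiv n_ih$ for $i\leq j$, where
\[
n_{i+1}=\rho d\,n_i-\mu_in_1 .
\]
The numbers $q_i=n_i/(n_1d^{i-1})$ satisfy $q_1=1$ and
\[
q_{i+1}=\rho q_i-\mu_i/d^i\geq\rho q_i-1 .
\]
If $r\geq2$, then $\rho\geq2$, so all $q_i\geq1$. If $r=1$, then $\rho=\frac74$, and $\mu_1=0$ by Lemma~\ref{LSecond}. In that case $q_i\geq\frac74$ for $2\leq i\leq j$. In both cases $n_j\geq n_1d^{j-1}$.

By (b) we have $\pi_*\tau^*D_j=dD_{j+1}+\mu_jD_1$, so $D_{j+1}\equiv n'h$ for some $n'$. Moreover $\pi^*D_{j+1}=\widetilde D_j$ modulo divisors supported on $E'$. Hence, modulo the classes of such divisors,
\[
n'\bigl((3r+4)\tau^*h-3E\bigr)\equiv n_j\tau^*h-\mu_jE .
\]
Applying $\tau_*$ gives $n_j=(3r+4)n'$. Intersecting with a general fiber of $E\to S$, which does not meet $E'$, gives $\mu_j=3n'$. Therefore
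\[
\mu_j=\frac{3n_j}{3r+4}\geq\frac{9r(2r+3)}{4(3r+4)}\,d^j>d^j,
\]
which is a contradiction.

Thus (a) always holds. Each map $D_j\dashrightarrow D_{j+1}$ is birational, and each $D_j\equiv n_jh$ is ample. It remains to see that the $D_j$ are distinct. For $j\geq2$, the map $\pi$ is \'etale over the generic point of $D_j$, so $D_j\neq D_1$. Moreover $D_j$ determines $\widetilde D_{j-1}$, as the only divisor of degree $1$ over it. An equality $D_i=D_j$ with $i<j$ would then give $D_1=D_{j-i+1}$, which is impossible. \qed

\section{Monodromy and commuting maps}\label{SMon}

\subsection{Proof of Theorem A}
We argue by induction on $k$. The case $k=1$ is contained in Proposition~\ref{PAnchor}.

If $\Delta\neq D_1$ is a prime divisor of $X$, then every prime divisor of $\tX$ dominating it under $\pi$ meets the complement of $E\cup E'$. A general point of $\Delta$ thus has $d$ distinct preimages in $X^\circ$, and they are again general points of prime divisors.

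Start from a general point of $D_k$ and take preimages repeatedly. By Theorem B, the divisor $D_1$ does not occur before step $k-1$. At step $k-1$, exactly one of the $d^{k-1}$ preimages lies on $D_1$, because $\Psi^{k-1}:D_1\dashrightarrow D_k$ is birational. So the local monodromy of $\Psi^k$ around $D_k$ is a single transposition. It exchanges two leaves adjacent to one vertex $v$ of level $k-1$.

The stabilizer of $v$ in $\Mon(\Psi^k)$ acts on the $d$ leaves adjacent to $v$ through $\Mon(\Psi)=\Sd$. Since $X$ is irreducible, $\Mon(\Psi^k)$ is transitive on level $k-1$. The conjugates of our transposition therefore generate the kernel of $[\Sd]^k\to[\Sd]^{k-1}$. By induction, $\Mon(\Psi^k)$ surjects onto $[\Sd]^{k-1}$. Hence $\Mon(\Psi^k)=[\Sd]^k$. \qed

\subsection{Proof of Theorem C}
Let $K=\C(X)$ and $K_i=(\Psi^i)^*K$.

\begin{lemma}\label{LFields}
The only fields between $K_k$ and $K$ are $K_0,\dots,K_k$.
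\end{lemma}

\begin{proof}
These fields correspond to the blocks of $\Mon(\Psi^k)=[\Sd]^k$ containing a given leaf. Take a block with more than one element, and let $v$ be the root of the smallest full subtree containing it. The stabilizer of the given leaf is transitive on the leaves of the $d-1$ branches at $v$ that do not contain it. So the block contains more than half of the leaves of this subtree. As its cardinality divides their number, it contains all of them.
\end{proof}

\begin{proof}[Proof of Theorem C]
Write $\varphi=\beta\circ\Psi^i$ with $\beta$ a rational map and $i$ maximal. Since $\Psi$ is dominant, $\beta$ commutes with $\Psi^k$. By Lemma~\ref{LFields} and the maximality of $i$, the compositum of $\beta^*K$ and $K_k$ is $K$.

Hence $x\mapsto(\Psi^k(x),\beta(x))$ maps $X$ birationally onto a component of the fiber product of $\beta$ and $\Psi^k$. This component has degree $d^k$ over the first factor, so it is the only dominant one. In other words, the pull-back of the cover $\Psi^k$ by $\beta$ is birational to the cover $\Psi^k$ itself.

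As $K_X$ is trivial, $\beta$ pulls back a holomorphic volume form to a nonzero multiple of it. So $\beta$ is \'etale on its domain of definition, whose complement has codimension at least $2$. The reduced branch divisor $\Delta$ of $\Psi^k$ therefore satisfies $\beta^*\Delta=\Delta$.

By the proof of Theorem A, $\Delta$ is a nonzero sum of divisors among $D_1,\dots,D_k$. Its class is thus a positive multiple of $h$. Choose $n$ such that $n\Delta$ is very ample. The injective map $\beta^*:K\to K$ preserves the finite-dimensional subspace $H^0(X,\cO(n\Delta))$, and so restricts to an automorphism of it. Hence $\beta$ is an automorphism of $X$ preserving $h$.

For $r=1$, such an automorphism is induced by a projective automorphism of the cubic fourfold \cite{C}. A general cubic fourfold has only the trivial one \cite{MM}.
\end{proof}

\begin{thebibliography}{99}
\bibitem{A} E. Amerik, \emph{A computation of invariants of a rational self-map}, Ann. Fac. Sci. Toulouse Math. 18 (2009).
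\bibitem{ABR} E. Amerik, F. Bogomolov, M. Rovinsky, \emph{Remarks on endomorphisms and rational points}, Compos. Math. 147 (2011).
\bibitem{AV} E. Amerik, C. Voisin, \emph{Potential density of rational points on the variety of lines of a cubic fourfold}, Duke Math. J. 145 (2008).
\bibitem{Bai} C. Bai, \emph{Hodge theory, algebraic cycles of hyper-K\"ahler manifolds}, thesis, Sorbonne Universit\'e, 2024, arXiv:2407.19488.
\bibitem{BD} A. Beauville, R. Donagi, \emph{La vari\'et\'e des droites d'une hypersurface cubique de dimension 4}, C. R. Acad. Sci. Paris 301 (1985).
\bibitem{C} F. Charles, \emph{A remark on the Torelli theorem for cubic fourfolds}, arXiv:1209.4509.
\bibitem{DM} O. Debarre, L. Manivel, \emph{Sur la vari\'et\'e des espaces lin\'eaires contenus dans une intersection compl\`ete}, Math. Ann. 312 (1998).
\bibitem{Problems} P. Engel, J. Hotchkiss, K. Kemboi, L. Marquand, A. Perry, S. Schreieder, \emph{Open problems in algebraic geometry arising from AI-assisted exploration}, in Report on the first Jane Street Math+AI Workshop, arXiv:2612.50916.
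\bibitem{GG} F. Giovenzana, L. Giovenzana, preprint on the monodromy of Voisin's map (2024), as cited in \cite{Problems}.
\bibitem{H} J. Harris, \emph{Galois groups of enumerative problems}, Duke Math. J. 46 (1979).
\bibitem{JKMT} J. Juul, P. Kurlberg, K. Madhu, T. Tucker, \emph{Wreath products and proportions of periodic points}, Int. Math. Res. Not. (2016).
\bibitem{L} R. Lazarsfeld, \emph{Positivity in algebraic geometry II}, Springer, 2004.
\bibitem{MM} H. Matsumura, P. Monsky, \emph{On the automorphisms of hypersurfaces}, J. Math. Kyoto Univ. 3 (1964).
\bibitem{O} R. W. K. Odoni, \emph{The Galois theory of iterates and composites of polynomials}, Proc. London Math. Soc. 51 (1985).
\bibitem{V} C. Voisin, \emph{Intrinsic pseudo-volume forms and $K$-correspondences}, The Fano Conference, Univ. Torino, 2004.
\bibitem{Xu} Z. Xu, \emph{Potential density for hyper-K\"ahler fourfolds}, arXiv:2612.42794.
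\end{thebibliography}

\end{document}
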